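\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\SimK}{\textsc{SimK}}
\newcommand{\MaxSimK}{\textsc{MaxSimK}}
\DeclareMathOperator{\last}{\mathtt{last}}

\title{Testing Simon's Congruence by a Greedy Merge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon's congruence $\sim_k$ identifies words that no subsequence of length at most $k$ can tell apart. Gawrychowski, Kosche, Ko\ss, Manea and Siemer proved that, for words $s$ and $t$ over an integer alphabet, the largest $k$ with $s\sim_k t$ and a shortest distinguishing word can be found in $O(|s|+|t|)$ time. We give a short, self-contained proof of this theorem, with an algorithm that uses only arrays and lists.

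We merge $s$ and $t$ from left to right into a common supersequence. Whenever the two words offer different letters, we write the one that was written more recently. Each letter inserted into a word in this way has a cost, and the least cost is the required $k$. Three scans of single words compute all the costs.
\end{abstract}

\noindent\textbf{Keywords:} Simon's congruence, subsequence, distinguishing word, linear-time algorithm.

\section{Introduction}

Deleting letters from a word leaves one of its \emph{subsequences}. How much the short subsequences reveal about a word is a classical question; see \cite{SS} for its combinatorics and \cite{survey} for algorithms. In his work on piecewise testable languages, Simon \cite{Simon72,Simon75} introduced the congruence $\sim_k$, which relates two words when their subsequences of length at most $k$ coincide. It gives rise to two computational problems. In both, $s$ and $t$ are words over $\Sigma$ of lengths $n\geq n'$.

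\begin{problem}[\SimK]
On input $s$, $t$ and $k$, determine whether $s\sim_k t$.
\end{problem}

\begin{problem}[\MaxSimK]
On input $s$ and $t$, output the largest $k$ with $s\sim_k t$, or $\infty$ if $s=t$.
\end{problem}

As in \cite{GKKMS}, we use the Word RAM with $\Theta(\log n)$-bit memory-words, where we may take $\Sigma=\{1,\ldots,n+n'\}$; see Appendix~\ref{sec:model}.

H\'ebrard \cite{Hebrard} solved \MaxSimK\ in linear time for binary words. Garel \cite{Garel} and Simon \cite{Simon03} obtained time $O(|\Sigma|n)$, and Simon announced the bound $O(|\Sigma|+n)$ without publishing a proof. For \SimK, Fleischer and Kufleitner \cite{FK} gave an $O(|\Sigma|n)$ algorithm based on normal forms, which Barker et al.\ \cite{Barker} made linear. Finally, Gawrychowski et al.\ \cite{GKKMS} solved \MaxSimK\ in linear time. They arrange the congruence classes of the suffixes of each word in a tree, pair the nodes of the two trees tentatively, and refine this pairing level by level. Their time bound relies on linear-time interval union-find and split-find structures. We know of no other proof of their theorem, and the recent collection \cite{CLR} still refers to this algorithm, calling it ``quite complicated''.

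\paragraph*{Our results.}
We reprove the main theorem of \cite{GKKMS}, including the construction of a shortest distinguishing word (Theorem~\ref{thm:main}). We need neither the trees, nor a pairing of their nodes, nor union-find or split-find.

The starting point is a lemma of Simon \cite[Lemma~5]{Simon75}: if $pau\sim_k pbv$ for letters $a\neq b$, then at least one of $pbau$ and $pabv$ lies in the same class. Repeating such insertions turns two congruent words into a congruent common supersequence \cite[Lemma~6]{Simon75}. The lemma does not say which insertion to make. Our main observation is that the choice can be made without looking at $u$, $v$ or $k$: \emph{it is always correct to insert the letter that occurred more recently in $p$}. One greedy merge therefore serves all $k$ at once, and \MaxSimK\ reduces to measuring the effect of single insertions.

The tools for this measurement are known, although we prove all that we use. The side distances $r$ and $\ell$ come from Simon's thesis \cite{Simon72}, and Lemma~\ref{lem:cost} is one half of \cite[Lemma~6.2.13]{SS}. The numerical form of Lemma~\ref{lem:rec} appears in \cite[Algorithm~1]{FK} and \cite[Equation~(R4)]{SV}. The side distance of each prefix for the letter that follows it was known to be computable in linear time \cite{Barker,SV}. We need it for arbitrary letters, and observe that the whole table of side distances changes in only linearly many entries during a scan. This observation and the merging rule are our additions. (The text of \cite{Simon03} was not available to us; we rely on the account in \cite{GKKMS}, which describes its method as based on automata.)

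Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:one} treats a single word, Section~\ref{sec:two} analyses the merge of two words, and Section~\ref{sec:solve} combines them. Section~\ref{sec:concl} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

The symbols $a,b,c$ always denote letters, and $\varepsilon$ is the empty word. We write $x\preceq u$ if $x$ is a subsequence of $u$. We let $\last(p,c)$ be the position of the last $c$ in the word $p$, counting from $1$, and put $\last(p,c)=0$ if there is none.

\begin{definition}
A word \emph{distinguishes} $s$ and $t$ if it is a subsequence of exactly one of them. We write $s\sim_k t$ if no word of length at most $k$ distinguishes $s$ and $t$.
\end{definition}

Each $\sim_k$ is an equivalence relation, and $\sim_{k+1}$ refines $\sim_k$. We use the following two facts and their mirror images. Both follow by looking at where the displayed letter $c$ is matched.
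\begin{itemize}
\item[(F1)] If $xcy\preceq pu$, then $xc\preceq p$ or $cy\preceq u$.
\item[(F2)] If $cy\preceq au$, then $y\preceq u$. If moreover $c\neq a$, then $cy\preceq u$.
\end{itemize}

\section{Computing the side distances of a word}\label{sec:one}

\subsection{Side distances}

We consider the subsequences of a word that cannot be extended by a given letter.

\begin{definition}
For words $p,u$ and a letter $c$, let
\[
R(p,c)=\{x \mid x\preceq p,\ xc\not\preceq p\},\qquad
L(c,u)=\{y \mid y\preceq u,\ cy\not\preceq u\}.
\]
These sets are nonempty, since they contain $p$ and $u$, respectively. The \emph{side distances} $r(p,c)$ and $\ell(c,u)$ are the lengths of their shortest elements.
\end{definition}

Clearly $R(\varepsilon,c)=\{\varepsilon\}$. Appending a letter has the following effect.

\begin{lemma}\label{lem:rec}
We have $R(pa,a)=R(p,a)\,a$, and $R(pa,c)=R(p,a)\,a\,\cup\, R(p,c)$ for $c\neq a$.
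\end{lemma}
\begin{proof}
The subsequences of $pa$ that are not subsequences of $p$ form the set $R(p,a)\,a$. By (F2), they all belong to $R(pa,c)$, for every $c$. It remains to consider the words $x\preceq p$. For these $xa\preceq pa$, so $x\notin R(pa,a)$. If $c\neq a$, then $xc\preceq pa$ is equivalent to $xc\preceq p$ by (F2), so $x\in R(pa,c)$ if and only if $x\in R(p,c)$.
\end{proof}

\subsection{Scanning a word}

\paragraph*{Algorithm description.}
We read a word of length $m$ from left to right. For the current prefix $p$ and each letter $c$, we keep a shortest word $X[c]\in R(p,c)$ and its length $N[c]=r(p,c)$. A nonempty word is represented by a pointer to a record holding its last letter and a pointer to the rest. Records are never modified, so copying a word and appending a letter take constant time.

For $1\leq h\leq m+1$ we also keep a list $B[h]$ of the letters $c$ with $N[c]\geq h$. Initially $X[c]=\varepsilon$ and $N[c]=0$ for all $c$, and the lists are empty. Algorithm~\ref{alg:read} processes one letter.

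\begin{algorithm}[ht]
\DontPrintSemicolon
$X[a]\gets X[a]\,a$; \ $N[a]\gets N[a]+1$; \ add $a$ to $B[N[a]]$\;
$h\gets N[a]+1$\;
\While{$B[h]$ is not empty}{
  \lForEach{$c\in B[h]$}{$X[c]\gets X[a]$; \ $N[c]\gets N[a]$}
  empty $B[h]$; \ $h\gets h+1$\;
}
\caption{Reading the next letter $a$}\label{alg:read}
\end{algorithm}

\paragraph*{Algorithm analysis.}
One letter may trigger many updates, but each update uses up a list entry.

\begin{lemma}\label{lem:scan}
A word of length $m$ can be scanned from left to right in total time $O(m+|\Sigma|)$ so that, after each prefix $p$ (including $\varepsilon$) and for any letter $c$, the value $r(p,c)$ and a pointer to a shortest word of $R(p,c)$ are available in constant time. The same holds for a right-to-left scan, with suffixes $u$, $\ell(c,u)$ and $L(c,u)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rec}, on reading $a$ it suffices to append $a$ to $X[a]$ and then to replace every longer word $X[c]$ by the new $X[a]$. Line~1 does the former and keeps the lists correct. Since $B[1]\supseteq B[2]\supseteq\cdots\supseteq B[m+1]=\emptyset$, the loop visits exactly the nonempty lists $B[h]$ with $h>N[a]$. Hence it makes exactly the required replacements, and emptying these lists makes all lists correct again.

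Each letter read creates one list entry. The time spent in the loop is proportional to the number of entries it removes, which is at most $m$ over the whole scan. For the last assertion, reverse all words.
\end{proof}

\section{Merging two words}\label{sec:two}

\subsection{The merge}

Algorithm~\ref{alg:merge} keeps the output $p$ written so far and the unread suffixes $u$ of $s$ and $v$ of $t$.

\begin{algorithm}[ht]
\DontPrintSemicolon
$(p,u,v)\gets(\varepsilon,s,t)$\;
\While{$u\neq\varepsilon$ or $v\neq\varepsilon$}{
  among the letters that begin $u$ or $v$, choose $b$ with $\last(p,b)$ largest, breaking ties arbitrarily\;
  append $b$ to $p$\;
  delete the first letter from each of $u$, $v$ that begins with $b$\;
}
\Return $w=p$\;
\caption{Merging $s$ and $t$}\label{alg:merge}
\end{algorithm}

We follow the pair $(pu,pv)$, which starts as $(s,t)$ and ends as $(w,w)$. When discussing a step, $p$, $u$ and $v$ denote the values just before it. If both $u$ and $v$ begin with $b$, the step leaves the pair unchanged. Otherwise it changes exactly one component.

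\begin{definition}
A step in which only $v$ begins with $b$ turns $pu$ into $pbu$. We call it an \emph{insertion on the side of $s$}, and its \emph{cost} is $r(p,b)+\ell(b,u)$. Symmetrically, a step in which only $u$ begins with $b$ is an \emph{insertion on the side of $t$}, of cost $r(p,b)+\ell(b,v)$.
\end{definition}

\subsection{From insertions to distinguishing words}

An insertion of cost at least $k$ preserves the $\sim_k$-class, however the letter was chosen.

\begin{lemma}\label{lem:cost}
If $k\leq r(p,b)+\ell(b,u)$, then $pu\sim_k pbu$.
\end{lemma}
\begin{proof}
Let $z$ distinguish the two words. As $pu\preceq pbu$, we have $z\preceq pbu$ and $z\not\preceq pu$. An occurrence of $z$ must use the inserted letter, so $z=xby$ with $x\preceq p$ and $y\preceq u$. Either of $xb\preceq p$ and $by\preceq u$ would give $z\preceq pu$. Thus $x\in R(p,b)$ and $y\in L(b,u)$, whence $|z|>k$.
\end{proof}

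Conversely, if the merge makes an insertion of cost $k$, then a word of length at most $k+1$ already distinguishes $pu$ and $pv$. This is the only place where the choice of $b$ matters.

\begin{lemma}\label{lem:key}
Let $v=bv'$, and suppose that $u$ is empty or begins with a letter $a\neq b$ such that $\last(p,a)\leq\last(p,b)$. For any $x\in R(p,b)$ and $y\in L(b,u)$, the following word distinguishes $pu$ and $pv$:
\[
z=\begin{cases}
xby & \text{if } y\preceq v',\\
xy  & \text{if } y\not\preceq v' \text{ and $y$ begins with $a$},\\
xay & \text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
If $y\preceq v'$, then $xby\preceq pv$, whereas $xby\not\preceq pu$ by (F1).

Now let $y\not\preceq v'$. Then $y$ is nonempty, hence so is $u$, and $a$ is defined. Write $z=xy'$, where $y'$ is $y$ or $ay$ and in either case begins with $a$. Since $u$ begins with $a$ and $y\preceq u$, we have $y'\preceq u$, using (F2) when $y'=ay$. Thus $z\preceq pu$. On the other hand:
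\begin{itemize}
\item $xa\not\preceq p$. Indeed, every $a$ in $p$ has a $b$ somewhere to its right, so $xa\preceq p$ would imply $xb\preceq p$.
\item $y'\not\preceq v$. Indeed, $y'$ begins with $a\neq b$, so $y'\preceq bv'$ would imply $y\preceq y'\preceq v'$ by (F2).
\end{itemize}
Applying (F1) to the first letter of $y'$ gives $z\not\preceq pv$.
\end{proof}

The two lemmas together determine the answer to \MaxSimK.

\begin{theorem}\label{thm:merge}
Let $s\neq t$, and let $k$ be the least cost of an insertion in their merge. Then $k$ is the largest number with $s\sim_k t$. Lemma~\ref{lem:key}, applied to the first insertion of cost $k$ with $x$ and $y$ shortest possible, yields a shortest word distinguishing $s$ and $t$.
\end{theorem}
\begin{proof}
There is at least one insertion, since the pair $(s,t)$ becomes $(w,w)$. All insertions cost at least $k$, so Lemma~\ref{lem:cost} gives $s\sim_k w\sim_k t$.

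Consider the first insertion of cost $k$. By symmetry, assume that it is on the side of $s$. All earlier insertions cost at least $k+1$, so Lemma~\ref{lem:cost} also gives
\begin{equation}\label{eq:before}
s\sim_{k+1}pu \qquad\text{and}\qquad t\sim_{k+1}pv.
\end{equation}
The choice of $b$ in Algorithm~\ref{alg:merge} guarantees the hypothesis of Lemma~\ref{lem:key}. We obtain a word $z$ of length at most $|x|+|y|+1=k+1$ that distinguishes $pu$ and $pv$. By \eqref{eq:before}, it distinguishes $s$ and $t$. Hence $s\not\sim_{k+1}t$, and $z$ is shortest because $s\sim_k t$.
\end{proof}

\paragraph*{An example.}
For $s=\mathtt{ABAAB}$ and $t=\mathtt{BABA}$, with the initial tie resolved in favour of $\mathtt{A}$, the merge runs as follows.
\[
\begin{array}{l|r|r|c|c|c}
p & u & v & b & \text{side} & \text{cost}\\ \hline
\varepsilon    & \mathtt{ABAAB} & \mathtt{BABA} & \mathtt{A} & t & 0+2\\
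\mathtt{A}     & \mathtt{BAAB}  & \mathtt{BABA} & \mathtt{B} &   & \\
\mathtt{AB}    & \mathtt{AAB}   & \mathtt{ABA}  & \mathtt{A} &   & \\
\mathtt{ABA}   & \mathtt{AB}    & \mathtt{BA}   & \mathtt{A} & t & 2+1\\
\mathtt{ABAA}  & \mathtt{B}     & \mathtt{BA}   & \mathtt{B} &   & \\
\mathtt{ABAAB} & \varepsilon    & \mathtt{A}    & \mathtt{A} & s & 2+0
\end{array}
\]
So $k=2$. In the first row we may take $x=\varepsilon$ and $y=\mathtt{AA}$, which gives the distinguishing word $\mathtt{AAA}$.

An arbitrary merge would not do. We have $\mathtt{ABA}\sim_2\mathtt{AABA}$, but choosing $\mathtt{B}$ after the common first letter would turn the second word into $\mathtt{ABABA}$, which has the new subsequence $\mathtt{BB}$.

\section{Efficiently computing the costs and solving \MaxSimK}\label{sec:solve}

Each cost is the sum of a side distance of a prefix of $w$ and a side distance of a suffix of $s$ or $t$. Three scans therefore find all costs, and the main result follows.

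\begin{theorem}\label{thm:main}
For words $s$ and $t$ of lengths $n\geq n'$, \MaxSimK\ can be solved deterministically in $O(n)$ time. If $s\neq t$, a shortest word distinguishing them can be computed within the same bound.
\end{theorem}
\begin{proof}
If $s=t$, output $\infty$. Otherwise proceed as follows.
\begin{enumerate}
\item Run Algorithm~\ref{alg:merge}, representing $u$ and $v$ by positions in $s$ and $t$ and keeping $\last(p,\cdot)$ in an array. Each step takes constant time and consumes an input letter, so $|w|\leq n+n'$. For every insertion record its side, the letter $b$, and the lengths $|p|$, $|u|$, $|v|$.

\item Scan $w$ from left to right using Lemma~\ref{lem:scan}, and attach to each insertion the value $r(p,b)$ and a pointer to a shortest $x\in R(p,b)$. The insertions are met in the order in which they were recorded.

\item Scan $s$ from right to left, and attach to each insertion on its side the value $\ell(b,u)$ and a pointer to a shortest $y\in L(b,u)$. These insertions are met in the reverse of the recorded order. Do the same for $t$.

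\item Find the first insertion of least cost and output this cost. Write out its words $x$ and $y$, and output the word $z$ of Lemma~\ref{lem:key}, exchanging $u$ and $v$ if the insertion is on the side of $t$. This needs the single test $y\preceq v'$, done by greedy matching from left to right.
\end{enumerate}
Each stage takes $O(n+|\Sigma|)=O(n)$ time, and the output is correct by Theorem~\ref{thm:merge}.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

One merge and three scans solve \MaxSimK\ in optimal time. The merge alone is a linear-time construction for Simon's common supersequence lemma: by Theorem~\ref{thm:merge} and Lemma~\ref{lem:cost}, its output satisfies $s\sim_k w\sim_k t$ for every $k$ with $s\sim_k t$.

Gawrychowski et al.\ \cite{GKKMS} also ask for the largest $k$ such that all subsequences of $s$ of length at most $k$ occur in $t$. Our argument does not address this, because Lemma~\ref{lem:key} does not let us prescribe which of the two words contains $z$. It would be interesting to know whether it has a one-sided analogue.

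\begin{thebibliography}{99}

\bibitem{Barker}
L.~Barker, P.~Fleischmann, K.~Harwardt, F.~Manea, and D.~Nowotka.
Scattered factor-universality of words.
In \emph{Proc.\ DLT 2020}. arXiv:2003.04629.

\bibitem{CLR}
M.~Crochemore, T.~Lecroq, and W.~Rytter.
25 additional problems -- extension to the book ``125 Problems in Text Algorithms''.
arXiv:2507.05770, 2025.

\bibitem{FK}
L.~Fleischer and M.~Kufleitner.
Testing Simon's congruence.
In \emph{Proc.\ MFCS 2018}. arXiv:1804.10459.

\bibitem{Garel}
E.~Garel.
Minimal separators of two words.
In \emph{Proc.\ CPM 1993}.

\bibitem{GKKMS}
P.~Gawrychowski, M.~Kosche, T.~Ko\ss, F.~Manea, and S.~Siemer.
Efficiently testing Simon's congruence.
In \emph{Proc.\ STACS 2021}, LIPIcs 187, article 34. arXiv:2005.01112.

\bibitem{Hebrard}
J.-J.~H\'ebrard.
An algorithm for distinguishing efficiently bit-strings by their subsequences.
\emph{Theoret.\ Comput.\ Sci.} 82(1), 1991.

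\bibitem{survey}
M.~Kosche, T.~Ko\ss, F.~Manea, and S.~Siemer.
Combinatorial algorithms for subsequence matching: a survey.
arXiv:2208.14722, 2022.

\bibitem{Reingold}
E.~M.~Reingold.
On the optimality of some set algorithms.
\emph{J.\ ACM} 19(4), 1972.

\bibitem{SS}
J.~Sakarovitch and I.~Simon.
Subwords.
Chapter 6 of M.~Lothaire, \emph{Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{SV}
Ph.~Schnoebelen and I.~Vialard.
On the piecewise complexity of words.
arXiv:2412.16560, 2024.

\bibitem{Simon72}
I.~Simon.
\emph{Hierarchies of events with dot-depth one}.
PhD thesis, University of Waterloo, 1972.

\bibitem{Simon75}
I.~Simon.
Piecewise testable events.
In \emph{Automata Theory and Formal Languages}, LNCS 33, pages 214--222, 1975.

\bibitem{Simon03}
I.~Simon.
Words distinguished by their subwords (extended abstract).
In \emph{Proc.\ WORDS 2003}, TUCS General Publication 27, pages 6--13.

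\end{thebibliography}

\appendix
\section{Computational model}\label{sec:model}

Each input letter is an integer stored in one memory-word of $\Theta(\log n)$ bits. Radix sort therefore replaces the letters by their ranks, which lie in $\{1,\ldots,n+n'\}$, in $O(n)$ time. A table translates the distinguishing word back. After this renaming, the algorithm needs only array access, pointers, and addition, subtraction and comparison of integers of size $O(n)$.

Over a general ordered alphabet, where letters can only be compared, the renaming takes $O(n\log n)$ time by comparison sorting, and Theorem~\ref{thm:main} then gives total time $O(n\log n)$. As noted in \cite{GKKMS}, this is optimal. Deciding $s\sim_1 t$ amounts to testing two sets for equality, and for $n$-element sets this requires $\Omega(n\log n)$ comparisons in the worst case \cite{Reingold}.

\end{document}
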